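\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Isospectral space forms of largest volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note proves a conjecture of Lauret and Linowitz~\cite{LL}: in every odd
dimension $2n-1\ge5$, the isospectral, non-isometric spherical space forms of
largest volume are lens spaces. The volume of $S^{2n-1}/\Gamma$ is
$\vol(S^{2n-1})/|\Gamma|$, so the problem concerns the least order of the
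fundamental groups in such a pair; let us call this order $N(n)$. There are
pairs with cyclic groups~\cite{ikeda:lens} and pairs with non-cyclic
groups~\cite{ikeda:forms}, and the assertion is that only the first kind
attains $N(n)$. Lauret and Linowitz proved this under congruence conditions on
$n$ which leave out infinitely many dimensions. We give obstructions to a
non-cyclic group being extremal, and then construct lens spaces of small enough
order for the obstructions to apply in every dimension. The construction also
shows that $N(n)\le32$ unless $n\equiv3\pmod4$, and that $N(n)=O(\log^2n)$ for
all $n$. No computer calculations are used.

\section{The spectrum of a space form, and two obstructions}
Call a finite subgroup $\Gamma\subset O(2n)$ {\sl free} if it acts freely on
$S^{2n-1}$. The quotients by two free groups are isometric exactly when the
groups are conjugate in $O(2n)$. By an {\sl isospectral pair} we mean two such
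quotients which are not isometric, but whose Laplacians on functions have the
same eigenvalues, with multiplicities. Put
$$
F_\Gamma(z)=\sum_{\gamma\in\Gamma}\frac1{\det(1-z\gamma)}.
$$
Ikeda~\cite{ikeda:spectrum} showed that the multiplicity of the eigenvalue
$k(k+2n-2)$ on $S^{2n-1}/\Gamma$ is the coefficient of $z^k$ in
$(1-z^2)F_\Gamma(z)/|\Gamma|$. The spectrum determines the volume, and
$F_\Gamma(0)=|\Gamma|$. So two space forms of dimension $2n-1$ are isospectral
if and only if they have the same function $F$.

Following Ikeda, we extract information about the group from the poles of $F$.

\begin{lemma}\label{orders}
For each $k$, the spectrum of $S^{2n-1}/\Gamma$ determines the number of
elements of order $k$ in $\Gamma$.
\end{lemma}
\begin{proof}
If $\gamma$ has order $k$, then its eigenvalues are primitive $k$-th roots of
unity, since no non-trivial power of $\gamma$ fixes a unit vector. Every term
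of $F_\Gamma$ vanishes at infinity. Hence the sum of the terms with $\gamma$ of
order $k$ is the sum of the principal parts of $F_\Gamma$ at the primitive
$k$-th roots of unity. Its value at $z=0$ is the number of these terms.
\end{proof}

In particular, if one group of an isospectral pair is cyclic, then so is the
other.

We need the following part of the classification of free groups;
see~\cite[\S\S5.3--5.5]{wolf}. Each Sylow subgroup of a free group $\Gamma$ is
cyclic or generalized quaternion. If all of them are cyclic but $\Gamma$ is
not, then
\begin{equation}\label{meta}
\Gamma=\langle A,B\mid A^u=B^v=1,\ BAB^{-1}=A^k\rangle,\qquad |\Gamma|=uv,
\end{equation}
where $u$ is prime to $(k-1)v$, and the order $d$ of $k$ modulo $u$ is a
divisor of $v$ greater than $1$. Moreover, every prime dividing $d$ divides
$v/d$, and every irreducible summand of the real representation $\R^{2n}$ has
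dimension $2d$.

Let $\ell$ be a prime dividing $d$. Then $\ell^2$ divides $v$. Since $\ell$
divides the order of $(\Z/u)^*$ and does not divide $u$, some prime factor of
$u$ is congruent to $1$ modulo $\ell$. Therefore
\begin{equation}\label{size}
|\Gamma|\ge\ell^2(2\ell+1)\qquad\text{if $\ell$ is odd.}
\end{equation}
This gives the first obstruction.

\begin{theorem}\label{odd}
Let $n>1$ be odd, with least prime factor $p$. A non-cyclic free subgroup of
$O(2n)$ has order at least $p^2(2p+1)$.
\end{theorem}
\begin{proof}
A real representation of the quaternion group $Q_8$ in which the central
involution acts by $-1$ has dimension divisible by $4$. So the group does not
contain $Q_8$, and has the form~\eqref{meta}. Since $2d$ divides $2n$, any
prime factor $\ell$ of $d$ is odd and at least $p$. Now apply~\eqref{size}.
\end{proof}

For even $n$ there are small non-cyclic free groups, and we rule them out by
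passing to covers.

\begin{theorem}\label{small}
An isospectral pair whose groups are non-cyclic of order at most $32$ is doubly
covered by an isospectral pair of lens spaces.
\end{theorem}
\begin{proof}
We first list the groups. Write
$$
Q_{4j}=\langle a,b\mid a^{2j}=1,\ b^2=a^j,\ bab^{-1}=a^{-1}\rangle.
$$
For a group~\eqref{meta} of order at most $32$, the bound~\eqref{size} shows
that $d$ is a power of $2$. Thus $4\mid v$ and $u\ge3$ is odd. So $(u,v)$ is
$(3,4)$, $(5,4)$, $(7,4)$ or $(3,8)$, and in each case $k\equiv-1\pmod u$.
These groups are $Q_{12}$, $Q_{20}$, $Q_{28}$ and $\Z_3\rtimes\Z_8$. A group of
order at most $32$ with generalized quaternion Sylow $2$-subgroup is $Q_8$,
$Q_{16}$, $Q_{32}$, or one of the groups $Q_{24}$, $Q_8\times\Z_3$, $\SL_2(3)$
of order $24$.

Only the order $24$ occurs more than once. The groups $Q_{24}$,
$\Z_3\rtimes\Z_8$, $Q_8\times\Z_3$ and $\SL_2(3)$ have respectively $14$, $2$,
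$6$ and $6$ elements of order $4$, and of the last two only $Q_8\times\Z_3$ has
an element of order $12$. By Lemma~\ref{orders}, the two groups of our pair are
isomorphic. They are therefore the images of faithful representations
$\rho_1,\rho_2\colon\Gamma\to O(2n)$ of a single group $\Gamma$.

If an element of a free group has order $1$, $2$, $3$, $4$ or $6$, then its
characteristic polynomial is determined by its order and by $n$, because there
is only one primitive root of unity of that order up to complex conjugation.
Every element of $\SL_2(3)$ has such an order. For that group $\rho_1$ and
$\rho_2$ would have the same character, and the quotients would be isometric.
So $\Gamma\ne\SL_2(3)$.

Each remaining group has a cyclic subgroup $C$ of index $2$ such that
\begin{enumerate}
\item for $\gamma\notin C$, the order of $\gamma^2$ is $2$, $4$ or $6$;
\item every automorphism of $C$ extends to $\Gamma$, possibly after being
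composed with inversion.
\end{enumerate}
For $Q_{4j}$ take $C=\langle a\rangle$; every automorphism extends by fixing
$b$. For the other two groups take $C\cong\Z_4\times\Z_3$. The automorphism
which inverts only the factor $\Z_3$ extends, and together with inversion it
generates all four automorphisms of $C$.

An irreducible complex summand of $\rho_i$ is faithful, since the action is
free, and so it is not one-dimensional. It is therefore induced from a
character of $C$. Consequently, for $\gamma\notin C$ the eigenvalues of
$\rho_i(\gamma)$ occur in pairs $\pm\lambda$. The trace of $\rho_i(\gamma)$ is
zero, and
$$
\det(1-z\rho_i(\gamma))^2=\det(1-z^2\rho_i(\gamma^2)).
$$
By (1), the right side does not depend on $i$. Neither does
$\det(1-z\rho_i(\gamma))$, which has constant term $1$. Subtracting the terms
with $\gamma\notin C$ from $F_{\rho_1(\Gamma)}=F_{\rho_2(\Gamma)}$, we find
that the lens spaces $S^{2n-1}/\rho_i(C)$ are isospectral.

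Suppose that they were isometric. Then the characters of $\rho_1|_C$ and
$\rho_2|_C\circ\alpha$ would agree for some automorphism $\alpha$ of $C$. A
real character is unchanged by inversion, so by (2) we may assume that $\alpha$
extends to $\Gamma$. The characters of $\rho_1$ and $\rho_2\circ\alpha$ then
agree on $C$ and vanish outside $C$. These representations are orthogonally
equivalent, so the original space forms are isometric, a contradiction.
\end{proof}

\section{Examples}
To use these obstructions we need isospectral lens spaces of small order. Fix
$q\ge3$, and let $U=(\Z/q)^*/\{\pm1\}$. For a function $m\colon U\to\Z$ write
$|m|=\sum_a m(a)$. We identify a multiset in $U$ with its multiplicity
function, and write $\one_X$ for the indicator function of a set $X$.

If $m\ge0$ and $|m|=n$, let $L(m)$ be the quotient of $S^{2n-1}$ by the cyclic
group whose generator rotates $m(a)$ coordinate planes through the angle
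$2\pi a/q$, for each $a\in U$. A conjugation between two such groups takes a
generator to a generator. Hence $L(m)$ and $L(m')$ are isometric if and only if
$m'$ is a translate of $m$ by an element of $U$.

Put $x=z+z^{-1}$. For a $q$-th root of unity $\zeta$ and any $m\colon U\to\Z$,
set
$$
c_a=c_a(\zeta)=\zeta^a+\zeta^{-a},\qquad
P_m(\zeta)=\prod_{a\in U}(x-c_a)^{m(a)}.
$$
Note that $c_ac_b=c_{a+b}+c_{a-b}$. The function $F$ of the lens space $L(m)$
is
\begin{equation}\label{lens}
z^{-n}\sum_{\zeta^q=1}P_m(\zeta)^{-1}.
\end{equation}

\begin{defn}
Let $H$ be a subgroup of $(\Z/q)^*$. Two functions $e,e'\colon U\to\Z$ with
$|e|=|e'|$ are {\sl $H$-equivalent} if, for every $q$-th root of unity $\zeta$,
primitive or not,
$$
\sum_{h\in H}P_e(\zeta^h)=\sum_{h\in H}P_{e'}(\zeta^h).
$$
\end{defn}

\begin{lemma}\label{fill}
Let $e$ and $e'$ be $H$-equivalent, and let $b\colon U\to\Z$ be $H$-invariant,
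with $b\ge e$ and $b\ge e'$. Then $L(b-e)$ and $L(b-e')$ are isospectral.
\end{lemma}
\begin{proof}
The group $H$ permutes the $q$-th roots of unity, and
$P_b(\zeta^h)=P_b(\zeta)$. So
$$
\sum_{\zeta^q=1}P_{b-e}(\zeta)^{-1}
=\frac1{|H|}\sum_{\zeta^q=1}P_b(\zeta)^{-1}\sum_{h\in H}P_e(\zeta^h),
$$
and the right side is unchanged when $e$ is replaced by $e'$. Now
use~\eqref{lens}.
\end{proof}

When $H=(\Z/q)^*$, this is Ikeda's device of describing a lens space by the
angles which it omits~\cite{ikeda:lens}, combined with the addition of complete
sets of angles as in~\cite{LL}. With a smaller $H$, the dimension can be raised
by one $H$-orbit at a time.

\begin{example}\label{ex:prime}
We begin with examples of Ikeda's type. Let $q$ be prime and $H=(\Z/q)^*$.
Suppose that $E$ is a set of residues whose subsets have distinct sums modulo
$q$. No non-empty signed sum of distinct elements of $E$ is zero, so expanding
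the product gives $\sum_{\zeta^q=1}P_E(\zeta)=qx^{|E|}$. Also
$P_E(1)=(x-2)^{|E|}$. Any two such sets of the same size are therefore
$H$-equivalent. Taking $b$ to be a constant $j\ge1$, we obtain isospectral lens
spaces from each row of the following table.
$$
\begin{array}{c|c|c|c}
q&E&E'&n\\ \hline
13&\{1,2\}&\{1,3\}&6j-2\\
17&\{1,2\}&\{1,3\}&8j-2\\
13&\{1,2,4\}&\{1,2,5\}&6j-3\\
41&\{1,2,4,8,16\}&\{1,2,4,8,17\}&20j-5
\end{array}
$$
The number of elements of a subset of $U$ whose doubles lie in the subset is
invariant under translation. In each row it is $|E|-1$ for $E$ and $|E|-2$ for
$E'$. So the lens spaces are not isometric.
\end{example}

\begin{example}\label{ex:17}
Let $q=17$, and let $H$ be the group of squares. Its orbits in $U$ are
$K=\{1,2,4,8\}$ and $K'=\{3,5,6,7\}$. For $e=\{1,5\}$ and $e'=\{1,7\}$ we have
$$
P_e=x^2-(c_1+c_5)x+c_4+c_6,\qquad
P_{e'}=x^2-(c_1+c_7)x+c_8+c_6.
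$$
Corresponding indices lie in the same orbit, so $e$ and $e'$ are
$H$-equivalent. Take $b=j\one_K+\one_{K'}$ with $j\ge2$, so that $n=4j+2$.

Both $b-e$ and $b-e'$ have total $4j-1$ on $K$ and total $3$ on $K'$. A
translation carrying one to the other must therefore lie in $K$. It then
preserves $b$ and carries $e$ to $e'$. Since $1$ is the only element of $K$ in
either set, the translation is trivial, which is impossible. Thus there is an
isospectral pair of order $17$ for every $n\equiv2\pmod4$ with $n\ge10$.
\end{example}

\begin{example}\label{ex:32}
Let $q=16$ or $32$, and let $H=\{1,\,1+q/4,\,1+q/2,\,1+3q/4\}$. We represent
$U$ by the residues congruent to $1$ modulo $4$. Take the multisets
$$
\begin{array}{lll}
e=\{1,5,5\},&e'=\{1,13,13\}&\text{if }q=16,\\
e=\{1,1,5,13\},&e'=\{1,1,21,29\}&\text{if }q=32.
\end{array}
$$
We claim that they are $H$-equivalent. They agree modulo $q/2$, so there is
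nothing to check if $\zeta^{q/2}=1$. Otherwise $\zeta^{q/4}=\pm i$, and the
numbers $\zeta^h$ are $\zeta,i\zeta,-\zeta,-i\zeta$. At each of these four
points $c_{q/4}=0$ and $c_{a+q/2}=-c_a$. The sum of $c_a$ over the four points
is zero whenever $4\nmid a$. So is the sum of any product of an odd number of
factors $c_a$ with odd indices, since such a product changes sign under
$\zeta\mapsto-\zeta$.

For $q=16$ we have, at these points,
$$
P_e-P_{e'}=-4xc_5(x-c_1).
$$
Only the term $4xc_1c_5$ can contribute to the sum. But $c_1c_5=c_4+c_6=c_6$,
which sums to zero. For $q=32$ we have
$$
P_e-P_{e'}=-2x(c_5+c_{13})(x-c_1)^2.
$$
Only the term $4x^2c_1(c_5+c_{13})$ can contribute, and
$$
c_1(c_5+c_{13})=c_4+c_6+c_{12}+c_{14}=c_4c_8+c_6+c_{14}=c_6+c_{14},
$$
which again sums to zero. This proves the claim.

For $q=16$ let $b$ be a constant $j\ge2$, so that $n=4j-3$. For $q=32$ let
$b=j\one_H+\one_{5H}$ with $j\ge2$, so that $n=4j$. A translation carrying
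$b-e$ to $b-e'$ preserves $b$. This is clear for $q=16$; for $q=32$ it holds
because both functions take the value $j$, and take it only on $H$. The
translation therefore carries $e$ to $e'$. Comparing multiplicities shows that
it fixes $1$, so it is trivial, contrary to $e\ne e'$. Thus there is an
isospectral pair of order $16$ for every $n\equiv1\pmod4$ with $n\ge5$, and one
of order $32$ for every $n\equiv0\pmod4$ with $n\ge8$.
\end{example}

\begin{example}\label{ex:square}
The last family uses an identity of DeFord and Doyle~\cite{DD}, which
generalizes examples of Lauret, Miatello and Rossetti~\cite{LMR}. We include a
proof of the case needed here. Let $r\ge3$ and $q=r^2$, and let
$H=\{1+ra\mid a\in\Z/r\}$. The map $a\mapsto1+ra$ identifies $\Z/r$ with $H$,
and with its image in $U$. Let $X\subset\Z/r$ be a non-empty set whose elements
are distinct modulo every divisor $s>2$ of $r$. We claim that $e=-\one_X$ and
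$e'=-\one_{-X}$ are $H$-equivalent.

Given $\zeta$, let $\omega=\zeta^r$, and let $s\mid r$ be the order of
$\omega$. The sums to be compared are $G_X(\zeta)$ and $G_{-X}(\zeta)$, where
$$
G_X(t)=\sum_{j\in\Z/r}\ \prod_{a\in X}
\bigl(x-t\omega^{j+a}-t^{-1}\omega^{-j-a}\bigr)^{-1}.
$$
If $s\le2$ they are equal, because $\omega^{-a}=\omega^a$. Suppose that $s>2$,
and fix a transcendental value of $z$. The numbers $\omega^a$ with $a\in X$ are
distinct. So each summand has only simple poles in $t$, all of which satisfy
$t^s=z^{\pm s}$. Each summand vanishes at $0$ and at $\infty$, and
$G_X(\omega t)=G_X(t)$. It follows that $G_X$ is a constant multiple of
$$
\frac{t^s}{(t^s-z^s)(t^s-z^{-s})}=\frac1{t^s+t^{-s}-z^s-z^{-s}}.
$$
Hence $G_{-X}(t)=G_X(t^{-1})=G_X(t)$, which proves the claim.

Taking $b=j\one_H$ with $j\ge0$ gives isospectral lens spaces with $n=|X|+jr$.
The functions $b-e$ and $b-e'$ are supported on $H$, so the lens spaces are
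isometric only if $-X$ is a translate of $X$ in $\Z/r$. We make two choices of
$X$. Let $p\ge7$ be prime, and for $3\le k\le p-3$ put
$$
Y_k=\{0,1,\dots,k-2,k\}\subset\Z/p.
$$
The cyclic sequence of gaps in $Y_k$ is $1,\dots,1,2,p-k$. It is not a rotation
of its reverse, so $-Y_k$ is not a translate of $Y_k$.

(a) Taking $r=p$ and $X=Y_k$ gives an isospectral pair of order $p^2$ for every
$n\not\equiv0,\pm1,\pm2\pmod p$.

(b) Take $r=2p$, and let $X\subset\Z/p\times\Z/2$ be the graph of the indicator
function of $Y_3$. Its $p$ elements are distinct modulo $p$. Both $X$ and $-X$
have three elements with second coordinate $1$, and $p-3\ne3$. So a translation
carrying $X$ to $-X$ would have second coordinate $0$, and would carry $Y_3$ to
$-Y_3$. There is no such translation. We obtain an isospectral pair of order
$4p^2$ for every odd multiple $n$ of $p$.
\end{example}

These examples and the two obstructions prove the conjecture.

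\begin{theorem}\label{main}
For every $n\ge3$, each pair of isospectral, non-isometric spherical space
forms of dimension $2n-1$ and of largest volume consists of lens spaces.
Moreover, $N(n)$ is at most $32$, $16$ or $17$ according as $n\equiv0$, $1$ or
$2\pmod4$.
\end{theorem}
\begin{proof}
The bounds follow from Examples~\ref{ex:17} and~\ref{ex:32}, together with the
first two rows of Example~\ref{ex:prime} for $n=4$ and $n=6$.

If $n$ is even, then $N(n)\le32$. By Theorem~\ref{small}, a pair of order
$N(n)$ with non-cyclic groups would be covered by a pair of order $N(n)/2$.
This contradicts the definition of $N(n)$.

Suppose that $n$ is odd, with least prime factor $p$. By Theorem~\ref{odd}, it
is enough to find a pair of order less than $p^2(2p+1)$. If $p=3$, then
$n\equiv3\pmod6$, and Example~\ref{ex:prime} gives a pair of order $13<63$. If
$p=5$, then $n\equiv5$ or $15\pmod{20}$. In the first case Example~\ref{ex:32}
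gives order $16$, and in the second Example~\ref{ex:prime} gives order $41$;
both are less than $275$. If $p\ge7$, then Example~\ref{ex:square}(b) gives
order $4p^2<p^2(2p+1)$.
\end{proof}

Lauret and Linowitz~\cite{LL} obtained the first assertion for $n$ in certain
residue classes modulo $4$, $5$, $6$, $8$, $9$ and $11$. Their classes contain
the dimensions for which we used the orders $13$, $16$ and $17$, but contain no
$n\equiv0$ or $-1\pmod{3960}$. The first two cases which they left open,
$n=144$ and $n=935$, are settled here by pairs of order $32$ and $41$.

They also asked for the largest volume itself, that is, for the value of
$N(n)$. \'Alzaga and Lauret~\cite{AL} showed that $N(n)=11$ when
$n\equiv1,2,3\pmod5$ and $n\ne6$. We do not determine $N(n)$ in the other
dimensions, but can say the following about it.

\begin{corollary}
We have $N(n)=O(\log^2n)$. On the integers $n\not\equiv3\pmod4$, the function
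$N$ is eventually periodic.
\end{corollary}
\begin{proof}
Let $p\ge7$ be the least prime not dividing $n(n^2-1)(n^2-4)$. The product of
the primes $\ell$ with $7\le\ell<p$ is less than $n^5$, so $p=O(\log n)$ by
Chebyshev's estimate. Example~\ref{ex:square}(a) gives $N(n)\le p^2$.

For the second statement, let $D_q$ be the set of $n$ for which there is an
isospectral pair of lens spaces of order $q$. By Theorem~\ref{main}, if
$n\not\equiv3\pmod4$ then $N(n)$ is the least $q\le32$ with $n\in D_q$. So it
suffices to show that each $D_q$ is eventually periodic.

Give $x$ a transcendental value. The numbers $P_m(\zeta)^{-1}$ and
$P_{m'}(\zeta)^{-1}$, as $\zeta$ varies, are the coordinates of a homomorphism
$\Z^U\times\Z^U\to(\C^*)^{2q}$. By~\eqref{lens}, isospectrality is a linear
equation in these coordinates. Laurent's theorem~\cite{laurent} says that a
subvariety of a complex algebraic torus meets a finitely generated subgroup in
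a finite union of cosets of subgroups. The solutions $(m,m')$ therefore form a
finite union of cosets in $\Z^U\times\Z^U$. Such a set is definable in
Presburger arithmetic. So are the conditions that $m,m'\ge0$, that
$|m|=|m'|=n$, and that $m'$ is not a translate of $m$ by an element of $U$.
Thus $D_q$ is definable, and a definable set of natural numbers is eventually
periodic~\cite{GS}.
\end{proof}

\begin{remarks}
All of the above concerns the spectrum on functions; the extremal problem for
pairs which are isospectral on forms of every degree is not addressed. We also
do not know whether $N(n)$ is bounded. None of our families has
$n\equiv-1$ modulo the order of the image of $H$ in $U$, so the case to decide
is that in which $n+1$ is divisible by all small integers.
\end{remarks}

\end{document}
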